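# Signals on Random Graphs: A Linear Uncertainty Principle and Universal Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The norm of the product of a vertex projector and a frequency projector governs how well a graph signal can be localized, and whether it can be recovered from missing or corrupted values. The coherence estimates used to bound this norm become void when both sets have $\sqrt N$ elements. We consider the adjacency eigenbasis of the Erdős–Rényi graph $G(N,p)$ with $p$ fixed. With probability tending to one, we prove that the norm is at most $\varepsilon$ for *all* vertex sets and *all* frequency sets of size up to $cN$, where $c>0$ depends only on $p$ and $\varepsilon$. It follows that $\ell_1$ minimization corrects a linear number of arbitrary errors in a signal with a linear number of unknown frequencies. It also follows that order $k\log(N/k)$ random vertices suffice to recover every signal with $k$ frequencies, once $k$ exceeds a small power of $N$. The proof rests on an isotropic semicircle law that holds at a constant multiple of the eigenvalue spacing, with exponentially small failure probability.

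## I. Introduction

Graph signal processing expands data on the vertices of a graph in the eigenvectors of its Laplacian or adjacency matrix [2], [3]. Tsitsvero, Barbarossa and Di Lorenzo [1] showed that uncertainty and sampling for such an expansion are governed by one quantity: the angle between the signals supported on a vertex set and those supported on a frequency set. Their theory holds for every orthonormal basis, but it does not say how large this angle is on a given graph. We show that, on almost every graph, it is nearly a right angle for all pairs of sets up to linear size.

### A. Notation and Background

Fix $p\in(0,1)$. Let $A$ be the adjacency matrix of $G(N,p)$, and let $U$ be any real orthogonal matrix whose columns are eigenvectors of $A$. The graph Fourier transform of $x\in\mathbb R^N$ is $\hat x=U^Tx$. For $\mathcal S,\mathcal F\subseteq\{1,\dots,N\}$, let $D_{\mathcal S}$ be the coordinate projector onto $\mathcal S$, and let $B_{\mathcal F}=UD_{\mathcal F}U^T$. We put $\mu=\max_{i,j}|U_{ij}|$ and $\mathbf e=\mathbf 1/\sqrt N$. Unmarked norms are Euclidean or operator norms. "With high probability" means with probability tending to one as $N\to\infty$.

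*1) Uncertainty principle.* For a unit signal $x$, set $\alpha=\|D_{\mathcal S}x\|$ and $\beta=\|B_{\mathcal F}x\|$. It is proved in [1, Theorem III.1] that

$$\cos^{-1}\alpha+\cos^{-1}\beta\ \ge\ \cos^{-1}\|B_{\mathcal F}D_{\mathcal S}\|.\tag{1}$$

The standard estimate of the norm on the right, which goes back to Donoho and Stark [4], is

$$\|B_{\mathcal F}D_{\mathcal S}\|\le\mu\sqrt{|\mathcal S||\mathcal F|}.\tag{2}$$

See [5]–[7] for graph versions and refinements. Since $\mu\ge N^{-1/2}$, this estimate says nothing when $|\mathcal S||\mathcal F|\ge N$. On a cycle the obstruction is real, because a sampled Gaussian is concentrated on order $\sqrt N$ vertices and order $\sqrt N$ frequencies.

Three ways past the square root are known.

- Algebraic arguments bound exact supports, for cyclic groups of prime order [8] and, conditionally, for random graphs [9]. They give no useful stability.
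- One can treat most pairs of sets instead of all pairs [10].
- A Haar-distributed orthogonal matrix satisfies a stable uncertainty principle for all sets of linear size [11], [12]. The proof uses rotation invariance, which a random graph does not have.

*2) Sampling.* The $\ell_1$ decoder of [1] is guaranteed to remove arbitrary noise on an unknown set $\mathcal S$ when $|\mathcal S||\mathcal F|<1/(2\mu^2)$. Here too the product must be below $N$.

For an unknown set of $k$ frequencies, the theory of bounded orthonormal systems uses $\mu^2Nk$ random samples times several logarithms [9], [13], [14]. Some loss is necessary in that generality: the Walsh basis of the hypercube needs order $k\log k\log(N/k)$ random samples for a wide range of $k$ [15].

*3) Eigenvectors of random graphs.* With high probability $\mu\le N^{-1/2+o(1)}$ [16]. Much finer delocalization results are known for individual eigenvectors [17], [18]. Isotropic local laws [19] control a fixed test vector, with a failure probability too large for a union bound over all sparse vectors. To our knowledge, these results do not control arbitrary combinations of $cN$ eigenvectors.

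### B. Contributions

*1) Uncertainty principle.* Our main result is Theorem III.1. For every $\varepsilon>0$ there is $c>0$ such that, with high probability,

$$\max_{|\mathcal S|\le cN,\ |\mathcal F|\le cN}\|B_{\mathcal F}D_{\mathcal S}\|\le\varepsilon .$$

The frequency set need not be an interval, and both sets may depend on the graph. Linear size is the best possible order, since the norm equals one when $|\mathcal S|+|\mathcal F|>N$.

*2) Recovery under impulsive noise.* Theorem IV.1 replaces the product condition of [1] by separate linear bounds on $|\mathcal S|$ and $|\mathcal F|$. Neither set has to be known.

*3) Sampling.* Theorem V.1 recovers all signals with $k$ frequencies from one random set of $O(k\log(eN/k))$ vertices, for $N^{\delta}\le k\le cN$ and any fixed $\delta>0$. A constant fraction of the samples may be arbitrarily wrong.

*4) Method.* We add the vertices one at a time and follow the spectral measure of a fixed signal along characteristic curves. We then show that steering this measure away from the semicircle law costs relative entropy of order $N$. A Hardy space estimate sums the contributions of all spectral scales without losing a logarithm.

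Several ingredients come from earlier work. Characteristics are used for Wigner matrices in [20]. Lemma II.2 is a form of Kato smoothing [21]. Splitting entropy along a filtration follows Marton [22]. For Gaussian matrices, large deviations of spectral measures at speed $N$ are known from sum rules [23].

Section II proves the estimate for a fixed signal, and Section III derives the uncertainty principle. Sections IV and V treat recovery and sampling. The Appendix proves an auxiliary local law.

## II. Localization properties

Fix $\kappa\in(0,1/4)$ and a large integer $\ell$, and put $L=N+\ell$. In this section and the Appendix, the constants $C,c$ and those implied by $\lesssim$ and $O(\cdot)$ depend only on $p$ and $\kappa$. We take $\ell$ large in terms of these constants, and then $N$ large.

Let $H$ be the symmetric matrix with zero diagonal and off-diagonal entries $(A_{ij}-p)/\sqrt{p(1-p)L}$. Then

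$$\frac{A+pI}{\sqrt{p(1-p)L}}=H+\zeta\,\mathbf e\mathbf e^T\quad\text{for some }\zeta>0.\tag{3}$$

Let $H_n$ be the leading $n\times n$ block of $H$, and let $h_n\in\mathbb R^{n-1}$ be its last column without the diagonal entry. The vectors $h_n$ are independent.

For $\theta\in\Theta=[\kappa,\pi-\kappa]$ and $0\le n\le N$, define

$$w=e^{i\theta},\qquad t_n=n/L,\qquad \ell_n=L-n,\qquad \varepsilon_n=\ell_n^{-1/3},$$

$$z_n=-1/w-t_nw=-(1+t_n)\cos\theta+i\eta_n,\qquad \eta_n=\ell_n\sin\theta/L.$$

Thus $z_n-z_{n-1}=-w/L$. Let $m_t$ be the Stieltjes transform of the semicircle law of variance $t$. It solves $m_t=-1/(z+tm_t)$ with $\operatorname{Im}m_t>0$, so $m_{t_n}(z_n)=w$. Integrals with no indicated variable are over $\theta\in\Theta$. Since $\operatorname{Re}z_n$ has derivative at least $\sin\kappa$, every real $\lambda$ satisfies

$$\int|\lambda-z_n|^{-1}\lesssim\log N,\qquad\int|\lambda-z_n|^{-2}\lesssim N.\tag{4}$$

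We use two concentration inequalities. Let $\xi$ have independent centered entries of variance one, bounded by a constant. Talagrand's inequality [24] states that, for a closed convex set $\mathcal K$,

$$\mathbb E\exp\big(c\,\mathrm{dist}(\xi,\mathcal K)^2\big)\le1/\mathbb P(\xi\in\mathcal K).\tag{5}$$

The Hanson–Wright inequality [25] states that, for real symmetric $M$ with $\|M\|\le c$,

$$\log\mathbb E\exp(\xi^TM\xi-\operatorname{tr}M)\le C\|M\|_{HS}^2.\tag{6}$$

We also use two classical facts about the upper half-plane.

- An analytic $f$ with $\operatorname{Im}f\ge0$ and $-iyf(iy)\to M$ as $y\to\infty$ is the Stieltjes transform of a measure of mass $M$. It satisfies $\int_{\mathbb R}\operatorname{Im}f(E+iy)\,dE=\pi M$.
- Every $F$ in the Hardy space $H^2$ has the form $F(z)=\int_0^\infty f(s)\chi_z(s)\,ds$, where $\chi_z(s)=e^{izs}$ and $\|F\|_{H^2}^2=2\pi\|f\|^2_{L^2}$.

**Lemma II.1.** *For bounded measurable $a:\Theta\to\mathbb C$,*

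$$\Big\|\int a\,\chi_{z_n}\Big\|^2\lesssim\int|a|^2,\qquad\sum_{n=1}^N\Big\|\int a\,\chi_{z_n}\otimes\chi_{z_n}\Big\|^2\lesssim L\int|a|^2.\tag{7}$$

*Consequently $\int|F(z_n)|^2\lesssim\|F\|_{H^2}^2$. Moreover, the Stieltjes transform $f$ of a measure of mass $M$ satisfies $\int\min(|f(z_n)|,1)^2\lesssim M$.*

*Proof.* We have $\langle\chi_z,\chi_{z'}\rangle=i/(z-\bar z')$. For $w'=e^{i\theta'}$, this gives

$$\langle\chi_{z_n(\theta)},\chi_{z_n(\theta')}\rangle=\langle\chi_w,\chi_{w'}\rangle\,\frac{w\bar w'}{1-t_nw\bar w'} .$$

Expand the last factor, and its square, in powers of $w\bar w'$. The left sides in (7) become

$$\sum_{j\ge0}t_n^j\Big\|\int a\,w^{j+1}\chi_w\Big\|^2\quad\text{and}\quad\sum_{j\ge0}\Big((j+1)\sum_{n=1}^Nt_n^j\Big)\Big\|\int a\,w^{j+2}\chi_w\otimes\chi_w\Big\|^2 .$$

Here $t_n^j\le1$, $(j+1)\sum_nt_n^j\le L$ and $\|\chi_w\|^2=1/(2\sin\theta)$. Bessel's inequality for the functions $e^{ij\theta}$, with Hilbert space coefficients, proves (7). The bound for $F\in H^2$ is the dual form of the first inequality.

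For the last claim, let $\lambda>0$ and $F=f/(1-if/\lambda)$. This is again a Stieltjes transform of mass $M$, and $|F|^2\le\lambda\operatorname{Im}F$. Hence $\|F\|^2_{H^2}\le\pi\lambda M$. Since $|f|>\lambda$ implies $|F|\ge\lambda/2$, the set $\{\theta:|f(z_n)|>\lambda\}$ has measure at most $CM/\lambda$. Integrate this against $2\lambda\,d\lambda$ on $(0,1)$. ∎

The next lemma holds however concentrated the spectral measure of $x$ may be.

**Lemma II.2.** *Let $M$ be a real symmetric matrix, let $x$ be a real vector, and let $s\ge0$ and $t>0$. For $\operatorname{Im}z>0$ and real $v$, put*

$$G=(M-z)^{-1},\quad b=\frac1{1-i(x^TGx+s\,m_t(z))},\quad\varphi=b\,Gx,\quad q_v=|b|\,|x^TGv|^2 .$$

*There is a linear contraction $V$, defined on $L^2(0,\infty)$, such that $\varphi(z)=V\chi_z$. For every $n$,*

$$\int|\varphi(z_n)^Tv|^2+\int\min(q_v(z_n),1)^2\lesssim\|v\|^2.\tag{8}$$

*Proof.* Set $\tilde x=(x,\sqrt s)$ and $T=\big((M-z)\oplus m_t^{-1}\big)-i\tilde x\tilde x^T$, and extend $v$ by a zero. The Sherman–Morrison formula gives

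$$f_v:=v^TT^{-1}v=v^TGv+ib\,(x^TGv)^2,\qquad\tilde x^TT^{-1}v=\varphi^Tv.$$

Since $-\operatorname{Im}T\succeq\tilde x\tilde x^T$, we get $\operatorname{Im}f_v\ge|\varphi^Tv|^2$. Thus $f_v$ is a Stieltjes transform of mass $\|v\|^2$, and $\|\varphi^Tv\|_{H^2}^2\le\pi\|v\|^2$.

For complex $v$ the same bound holds with $2\pi$. The representation of $H^2$ functions therefore defines the contraction $V$. Finally $q_v\le|f_v|+|v^TGv|$, so (8) follows from Lemma II.1. ∎

We need one estimate that involves no signal. Let $\gamma_n(\theta)$ be the last diagonal entry of $(H_n-z_n)^{-1}$.

**Lemma II.3.** *For each sufficiently large fixed $\ell$, the following event $\Omega$ has high probability: outside a set of $\theta\in\Theta$ of measure at most $1/\ell$,*

$$|\gamma_n-w|\le C\varepsilon_n\quad\text{for all }1\le n\le N.\tag{9}$$

Moment bounds at this scale are known [26]. We need a statement that is simultaneous over the minors and has probability tending to one, so we prove it in the Appendix.

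The central estimate is the following.

**Theorem II.4.** *For every $\delta>0$ there are $\ell$ and $\tau>0$ such that, for all large $N$ and every unit vector $x\in\mathbb R^N$,*

$$\mathbb P\Big(\Omega\cap\Big\{\int\min\big(|x^T(H-z_N)^{-1}x-w|,1\big)>\delta\Big\}\Big)\le e^{-\tau N}.$$

*Proof.* Let $0<\tau<1$. Let $\mathcal A\subseteq\Omega$ be any event with $\mathbb P(\mathcal A)\ge e^{-\tau N}$, and put $\nu=\mathbb P(\cdot\mid\mathcal A)$. We shall prove

$$\mathbb E_\nu\int\min\big(|x^T(H-z_N)^{-1}x-w|,1\big)\lesssim\ell^{-1/12}+\tau^{1/4}.\tag{10}$$

Choose $\ell$ and $\tau$ so that this bound is less than $\delta$. The event in the theorem then cannot serve as $\mathcal A$, which proves the theorem.

Let $\mathcal D_n$ be the relative entropy of the $\nu$-law of $h_n$ given $H_{n-1}$, with respect to its original law. The chain rule and the Gibbs variational inequality give

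$$\sum_n\mathbb E_\nu\mathcal D_n\le\tau N,\qquad\mathbb E_\nu[Z\mid H_{n-1}]\le\mathcal D_n+\log\mathbb E[e^Z\mid H_{n-1}]\tag{11}$$

for every real function $Z$ of $H_n$.

*Step 1: adding one vertex.* Put $x^{(n)}=(x_1,\dots,x_n)$ and $s_n=\sum_{j>n}x_j^2$. Define

$$b_n=\frac1{1-i\big(x^{(n)T}(H_n-z_n)^{-1}x^{(n)}+s_nw\big)}.$$

Then $|b_n|\le1$ and $b_0=1/(1-iw)$. Since $|b_0|\ge1/2$, the integrand in (10) is at most $8|b_N-b_0|$.

Fix $n$ and write $h=h_n$. Let $G,b,\varphi,q_v$ be the objects of Lemma II.2 for $M=H_{n-1}$, the vector $x^{(n-1)}$, $s=s_{n-1}$ and $t=t_n$, evaluated at $z_n$. They depend on the graph only through $H_{n-1}$. Set $u=x^{(n-1)T}Gh$ and $q=q_h$. Then $\varphi^Th=bu$ and $|bu|^2\le q$. Also

$$\|\varphi\|^2\le|b|\,\|Gx^{(n-1)}\|^2=\frac{|b|\operatorname{Im}\big(x^{(n-1)T}Gx^{(n-1)}\big)}{\eta_n}\le\frac1{\eta_n}.\tag{12}$$

With $w$ held fixed, the function

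$$z\mapsto\big[1-i\big(x^{(n-1)T}(H_{n-1}-z)^{-1}x^{(n-1)}+s_{n-1}w\big)\big]^{-1}$$

is analytic and bounded by one on the upper half-plane. It equals $b_{n-1}$ at $z_{n-1}$ and $b$ at $z_n$, where its derivative is $i\varphi^T\varphi$. Taylor's formula and Cauchy's estimate give

$$b-b_{n-1}=-iw\,\varphi^T\varphi/L+O(\ell_n^{-2}).$$

The Schur complement formula gives $b_n=b/(1-ib\Delta)$, where

$$\Delta=\gamma_n(u-x_n)^2-wx_n^2=w(u^2-2x_nu)+(\gamma_n-w)(u-x_n)^2 .$$

Write $b_n-b_{n-1}=Y_n+\mathcal E_n$, with

$$Y_n=iw\big[(\varphi^Th)^2-\varphi^T\varphi/L-2x_nb\,\varphi^Th\big].$$

Suppose that $\theta$ satisfies (9). If $q\le c_0$, for a small absolute constant $c_0$, then $|b\Delta|\le1/2$. In that case $|b_n-b-ib^2\Delta|\le2|b\Delta|^2$. If $q>c_0$, we use only $|b_n-b|\le2$. This yields

$$|\mathcal E_n|\lesssim\begin{cases}\ell_n^{-2}+\varepsilon_n(|bu|^2+x_n^2)+q^2+x_n^2q,&q\le c_0,\\1+|bu|^2,&q>c_0.\end{cases}\tag{13}$$

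*Step 2: splitting the new column.* The set

$$\mathcal K=\Big\{v:\int q_v^2\le\ell_n^{-3/2}\Big\}$$

is closed and convex, since it is a ball of an $L^4$ seminorm. Under the original law, (12) gives $\mathbb E[q_h^2\mid H_{n-1}]\lesssim\ell_n^{-2}$. Hence $\mathbb P(h\notin\mathcal K\mid H_{n-1})\lesssim\ell_n^{-1/2}$.

Write $h=h^0+h^1$, where $h^0$ is the point of $\mathcal K$ nearest to $h$. By (5) and (11),

$$\mathbb E_\nu[\|h^1\|^2\mid H_{n-1}]\lesssim(\mathcal D_n+\ell_n^{-1/2})/L.$$

Define

$$r_n=q_{h^0}+\min(q_{h^1},1),\qquad R_n=r_n^2+|\varphi^Th^1|^2+\ell_n^{-2}.$$

By (8), $\int R_n\lesssim\ell_n^{-3/2}+\|h^1\|^2$. With $\Lambda=\ell^{-1/2}+\tau$, we obtain

$$\sum_n\mathbb E_\nu\int R_n\lesssim\Lambda,\qquad\sum_nx_n^2\,\mathbb E_\nu\int r_n\lesssim\Lambda^{1/2}.\tag{14}$$

The second bound follows from the first by Cauchy–Schwarz, since $\sum_nx_n^4\le1$.

The triangle inequality gives $\min(q,1)\lesssim r_n$ and $|bu|^2\lesssim q_{h^0}+|\varphi^Th^1|^2$. In particular,

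$$(1+|bu|^2)\,\mathbf 1_{\{q>c_0\}}\lesssim R_n.\tag{15}$$

*Step 3: the errors.* By (13) and (15), every $\theta$ satisfying (9) has

$$|\mathcal E_n|\lesssim R_n+\varepsilon_n(q_{h^0}+x_n^2)+x_n^2r_n.$$

Now $\varepsilon_n\int q_{h^0}\lesssim\ell_n^{-13/12}$ and $\sum_n\varepsilon_nx_n^2\le\ell^{-1/3}$. By (14), the errors contribute $O(\ell^{-1/12}+\Lambda^{1/2})$ to $\mathbb E_\nu\int|b_N-b_0|$. The angles that violate (9) contribute at most $2/\ell$, because $\mathcal A\subseteq\Omega$.

*Step 4: the fluctuations.* Let $\bar Y_n=\mathbb E_\nu[Y_n\mid H_{n-1}]$. Split $Y_n=Y_n'+Y_n''$, where $Y_n'=Y_n\mathbf 1_{\{|bu|\le1\}}$. By (12) and (15),

$$|Y_n'|^2\lesssim R_n+x_n^2r_n,\qquad|Y_n''|\lesssim R_n.$$

Center each part conditionally under $\nu$. Use orthogonality of martingale differences for the first part and the triangle inequality for the second. Then (14) gives

$$\mathbb E_\nu\int\Big|\sum_n(Y_n-\bar Y_n)\Big|\lesssim\Lambda^{1/4}.$$

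*Step 5: the drift.* Fix a deterministic function $a$ on $\Theta$ with $|a|\le1$. Then

$$\int aY_n=h^TM_nh-\frac{\operatorname{tr}M_n}L+x_nv_n^Th,$$

where

$$M_n=i\int aw\,\varphi\varphi^T,\qquad v_n=-2i\int awb\,\varphi.$$

By (8) and Cauchy–Schwarz, $\|M_n\|+\|v_n\|\lesssim1$.

Lemma II.2 represents $M_n$ as the image of $i\int aw\,\chi_{z_n}\otimes\chi_{z_n}$ under the contraction $V\otimes V$. The operator $V$ is random and depends on $n$, but this tensor is deterministic. Thus, for every realization of the graph, (7) gives

$$\sum_n\|M_n\|_{HS}^2\lesssim L.\tag{16}$$

Apply (11) to $Z=\sigma L\operatorname{Re}\int aY_n$, where $0<\sigma\le c$. Separate the quadratic and linear terms by Cauchy–Schwarz. Bound the first by (6) and the second by Hoeffding's lemma. The result is

$$\operatorname{Re}\int a\bar Y_n\le\frac{\mathcal D_n}{\sigma L}+C\sigma\Big(\frac{\|M_n\|_{HS}^2}L+x_n^2\Big).$$

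Summing and using (16), we get

$$\operatorname{Re}\int a\sum_n\bar Y_n\le\frac1{\sigma L}\sum_n\mathcal D_n+C\sigma.$$

This holds for every $a$ and every realization in $\mathcal A$, and the right side does not involve $a$. We may therefore take the supremum over $a$ before taking expectations. With $\sigma=c\sqrt\tau$, we obtain

$$\mathbb E_\nu\int\Big|\sum_n\bar Y_n\Big|\lesssim\sqrt\tau.$$

Steps 3–5 prove (10). ∎

We now pass from the resolvent to arbitrary sets of frequencies.

**Theorem II.5.** *For every $\varepsilon>0$ there are $c_1=c_1(p,\varepsilon)>0$ and an event $\Omega$ of high probability with the following property. For all large $N$ and every unit vector $x\perp\mathbf e$,*

$$\mathbb P\Big(\Omega\cap\Big\{\max_{|\mathcal F|\le c_1N}\|B_{\mathcal F}x\|>\varepsilon\Big\}\Big)\le4e^{-c_1N}.$$

*Proof.* We choose $\kappa$ at the end. Apply Theorem II.4, with $\delta=\kappa^4$, to the four unit vectors $x$, $\mathbf e$ and $(x\pm\mathbf e)/\sqrt2$. Work on $\Omega$, outside the four exceptional events. Write $z=z_N=E+i\eta$ and $G=(H-z)^{-1}$.

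Outside a set of angles of measure $4\kappa^2$, all four quadratic forms of $G$ are within $\kappa^2$ of $w$. By polarization, $|x^TG\mathbf e|\le\kappa^2$. Also $\operatorname{Im}\mathbf e^TG\mathbf e\ge\frac12\sin\kappa$.

Let $\lambda_i$ be the eigenvalues of the matrix in (3). For these angles,

$$g:=\sum_i\frac{\hat x_i^2}{\lambda_i-z}=x^TGx-\frac{(x^TG\mathbf e)^2}{\zeta^{-1}+\mathbf e^TG\mathbf e}\quad\text{satisfies}\quad|g-w|\le\kappa.$$

Put $c_1=\min(\tau,\kappa^3/(4\ell))$, and take any $\mathcal F$ with $|\mathcal F|\le c_1N$. Remove also the angles for which $|E-\lambda_i|\le\ell/(\kappa L)$ for some $i\in\mathcal F$. These have measure at most $\kappa$. The remaining set $\Theta'$ omits at most $4\kappa$ of $[0,\pi]$.

Define

$$P(\lambda)=\frac1\pi\int_{\Theta'}\operatorname{Im}\frac1{\lambda-z}\,E'(\theta)\,d\theta,\qquad E'=(1+t_N)\sin\theta.$$

Since $\frac2\pi\int_0^\pi\sin^2\theta\,d\theta=1$, there is an absolute constant $C_0$ such that

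$$\sum_i\hat x_i^2P(\lambda_i)=\frac1\pi\int_{\Theta'}\operatorname{Im}g\;E'\,d\theta\ge1-C_0\kappa.$$

For $i\in\mathcal F$, the bound $\eta\le\ell/L$ and the removed intervals give $P(\lambda_i)\le\kappa$.

For any real $\lambda$, the integral of $\operatorname{Im}(z'/(\lambda-z))$ over $\Theta$ is a change of argument along a curve in the upper half-plane. It is therefore at most $\pi$. Since $|\eta'|\le\ell/L$, (4) implies

$$P(\lambda)\le1+O(\ell\log N/N)\le1+\kappa.$$

Consequently $1-C_0\kappa\le(1+\kappa)(1-\|B_{\mathcal F}x\|^2)+\kappa$, and so $\|B_{\mathcal F}x\|^2\le(C_0+2)\kappa$. Choose $\kappa$ to make this at most $\varepsilon^2$. ∎

## III. Uncertainty principle

**Theorem III.1.** *For every $p\in(0,1)$ and $\varepsilon>0$ there is $c>0$ such that, with high probability,*

$$\|B_{\mathcal F}D_{\mathcal S}\|\le\varepsilon\qquad\text{for all }\mathcal S,\mathcal F\text{ with }|\mathcal S|,|\mathcal F|\le cN.$$

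*Proof.* Take $c_1$ and $\Omega$ from Theorem II.5, with $\varepsilon/4$ in place of $\varepsilon$. Let $c\le\min(c_1,\varepsilon^2/16)$ and $s=\lfloor cN\rfloor$. It suffices to treat $|\mathcal S|=s$.

For each such $\mathcal S$, choose a $1/2$-net of the unit sphere of $\mathbb R^{\mathcal S}$ with at most $5^s$ points. For small $c$, the total number of points is at most $\binom Ns5^s\le e^{c_1N/2}$.

Apply Theorem II.5 to the normalized component orthogonal to $\mathbf e$ of each net point $y$. The event $\Omega$ is the same for all of them, so we may take a union bound. With high probability, every net point and every $|\mathcal F|\le cN$ satisfy

$$\|B_{\mathcal F}y\|\le\varepsilon/4+|\mathbf e^Ty|\le\varepsilon/4+\sqrt c\le\varepsilon/2.$$

The norm of $B_{\mathcal F}D_{\mathcal S}$ is at most twice its maximum on the net. ∎

By (1), every unit signal obeys $\cos^{-1}\alpha+\cos^{-1}\beta\ge\cos^{-1}\varepsilon$ for all these pairs of sets. Similarly, deleting any $cN$ vertices leaves a stable sampling set for every band of at most $cN$ frequencies: each signal in the band keeps a fraction $1-\varepsilon^2$ of its energy.

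The theorem also gives a splitting of the type discovered by Kashin [11].

**Corollary III.2.** *There is $\rho=\rho(p)\in(0,1)$ such that, with high probability, every $x\in\mathbb R^N$ satisfies*

$$\|x\|_1+\|\hat x\|_1\ge\rho\sqrt N\,\|x\|.\tag{17}$$

*If $\hat x$ has at most $\rho^2N$ nonzero entries, then $\|x\|_1\ge\rho\sqrt N\,\|x\|$.*

*Proof.* Use Theorem III.1 with $\varepsilon=1/2$, and set $s=\lfloor cN\rfloor$. Let $\mathcal S$ and $\mathcal F$ index the $s$ largest entries of $x$ and $\hat x$ in absolute value. Then

$$\|x\|\le\|B_{\mathcal F}D_{\mathcal S}x\|+\|x-D_{\mathcal S}x\|+\|x-B_{\mathcal F}x\|\le\frac{\|x\|}2+\frac{\|x\|_1}{\sqrt s}+\frac{\|\hat x\|_1}{\sqrt s}.$$

The last term can be omitted when $\hat x$ has at most $s$ nonzero entries. Take $\rho=\sqrt c/3$. ∎

The choice of Fourier basis matters: Theorem III.1 is false for the combinatorial Laplacian, even for $|\mathcal S|=1$. After shifting, rescaling and adding a multiple of $\mathbf e\mathbf e^T$, that matrix becomes $W-H$, where $W$ is the diagonal matrix of standardized degrees.

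Fix a large $R$. With high probability, $\|H\|\le3$ and some vertex $v$ has $W_{vv}\le-2R$. By Chebyshev's inequality, the impulse at $v$ has all but $9/R^2$ of its energy at eigenvalues below $-R$. By Weyl's inequality, there are at most $\#\{i:W_{ii}\le3-R\}$ such eigenvalues. For large $R$, this is an arbitrarily small fraction of $N$.

## IV. Reconstruction from noisy observations

Suppose that we observe $r=x+n$, where $\hat x$ is supported on $\mathcal F$ and $n$ is supported on $\mathcal S$. The nonzero entries of $n$ may have any size.

**Theorem IV.1.** *With high probability, the following hold for all such $x$ and $n$ with $|\mathcal S|,|\mathcal F|<\rho^2N/16$.*

*(a) The signal $x$ is the unique minimizer of $\|r-x'\|_1$ subject to $B_{\mathcal F}x'=x'$.*

*(b) The signal $x$ is the unique minimizer of $\|r-x'\|_1+\|U^Tx'\|_1$ over all $x'\in\mathbb R^N$.*

*Proof.* Let $y=x'-x\ne0$. By Cauchy–Schwarz, both $\|D_{\mathcal S}y\|_1$ and $\|D_{\mathcal F}\hat y\|_1$ are less than $\rho\sqrt N\|y\|/4$.

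In (a), replacing $x$ by $x'$ increases the objective by at least $\|y\|_1-2\|D_{\mathcal S}y\|_1$. This is positive by the second part of Corollary III.2.

In (b), the increase is at least

$$\|y\|_1+\|\hat y\|_1-2\|D_{\mathcal S}y\|_1-2\|D_{\mathcal F}\hat y\|_1,$$

which is positive by (17). ∎

Part (a) uses the decoder of [1]. The decoder in part (b) needs no knowledge of the band.

## V. Sampling

We now observe only $m$ vertices $v_1,\dots,v_m$, drawn independently and uniformly. The argument follows the small-ball approach to sparse recovery [27]. Inequality (17) supplies the lower bound that this approach requires.

**Theorem V.1.** *There are $c,C>0$, depending only on $\rho$, such that the following holds whenever $U$ satisfies (17). Let $1\le k\le cN$ and*

$$m\ge C\big(k+\mu\sqrt{kN}\big)\log(eN/k).$$

*With probability at least $0.99$, the sampled vertices have this property. For every $x$ with at most $k$ nonzero Fourier coefficients, and every $r\in\mathbb R^m$ with $r_j\ne x_{v_j}$ for at most $cm$ indices, $x$ is the unique minimizer of*

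$$\frac\rho{8\sqrt k}\|U^Tx'\|_1+\frac{\sqrt N}m\sum_{j=1}^m|r_j-x'_{v_j}|.$$

*Proof.* Let $X_j$ be $\sqrt N$ times row $v_j$ of $U$. Define

$$T=\{y:\|y\|\le1,\ \|y\|_1\le3\sqrt k\},\qquad\psi(u)=|u|-2(|u|-t)_+,\qquad t=64/\rho.$$

The function $\psi$ is 1-Lipschitz and vanishes at zero. Since $\mathbb E(X_j^Ty)^2=\|y\|^2$, every $y\in T$ satisfies

$$\mathbb E\psi(X_j^Ty)\ge\|Uy\|_1/\sqrt N-\rho/32.$$

Let $Z=\sum_j\pm X_j$, with independent random signs. Symmetrization and contraction [28] give

$$\mathbb E\sup_{y\in T}\Big|\frac1m\sum_j\psi(X_j^Ty)-\mathbb E\psi(X_1^Ty)\Big|\le\frac4m\,\mathbb E\sup_{y\in T}Z^Ty.\tag{18}$$

The last supremum is at most four times the Euclidean norm of the $k$ largest entries of $Z$.

Put $q=2\log(eN/k)$. By Bernstein's inequality, each entry of $Z$ has $L^q$ norm $O(\sqrt{qm}+q\mu\sqrt N)$. By Hölder's inequality, the expected norm of the $k$ largest entries is at most $\sqrt k\,(N/k)^{1/q}$ times this bound. For large $C$, Markov's inequality shows that the supremum on the left of (18) is at most $\rho/32$ with probability at least $0.99$. Assume this event.

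Let $J$ be the set of corrupted samples, and let $y=U^T(x'-x)\ne0$. Replacing $x$ by $x'$ increases the objective by at least

$$\frac\rho{8\sqrt k}\big(\|y\|_1-2\sqrt k\|y\|\big)+\frac1m\Big(\sum_{j\notin J}|X_j^Ty|-\sum_{j\in J}|X_j^Ty|\Big).\tag{19}$$

This expression is positively homogeneous, so we may assume that $y$ lies on the boundary of $T$.

We have $|u|\ge\psi(u)$ and $-|u|\ge\psi(u)-2t$. If $2tc\le\rho/32$, the second term of (19) is therefore at least $\|Uy\|_1/\sqrt N-3\rho/32$. There are two cases.

- If $\|y\|_1=3\sqrt k$, then (19) is at least $\rho/8-3\rho/32>0$.
- If $\|y\|=1$, then (17) gives $\|Uy\|_1/\sqrt N\ge\rho-3\sqrt c\ge\rho/2$ for small $c$. Hence (19) is at least $-\rho/4+\rho/2-3\rho/32>0$. ∎

Since $\mu\le N^{-1/2+o(1)}$ with high probability [16], order $k\log(eN/k)$ samples suffice when $N^\delta\le k\le cN$. This order is necessary for basis pursuit to recover all $k$-sparse vectors, even from arbitrary noiseless linear measurements [29, Chapter 10].

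## VI. Conclusion

The adjacency eigenbasis of a dense random graph satisfies a stable uncertainty principle for all vertex and frequency sets up to linear size. This gives error correction and universal sampling at the best possible orders.

We have not determined the constants. In particular, we do not prove that $\|B_{\mathcal F}D_{\mathcal S}\|$ stays bounded away from one throughout the range $|\mathcal S|+|\mathcal F|\le(1-\varepsilon)N$. Sparse graphs and the normalized Laplacian are also not covered by the present proof.

## Appendix: Proof of Lemma II.3

Define

$$\omega_n(z)=-z-L^{-1}\operatorname{tr}(H_n-z)^{-1},$$

$$f_n(z)=h_n^T(H_{n-1}-z)^{-1}h_n-L^{-1}\operatorname{tr}(H_{n-1}-z)^{-1}.$$

By the Schur complement formula, $\omega_{n-1}-f_n=\det(H_n-z)/\det(H_{n-1}-z)$. Hence

$$\gamma_n=\frac1{(\omega_{n-1}-f_n)(z_n)},\qquad\omega_n=\omega_{n-1}+\frac{Q_n}L,\qquad Q_n=\frac{\omega_{n-1}'-f_n'}{\omega_{n-1}-f_n}.$$

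Call step $n$ *regular* at $\theta$ if $\eta_n^j|f_n^{(j)}(z_n)|\le\varepsilon_n$ for $j=0,1,2$.

*1) Regular steps imply (9).* Put

$$y_n=\omega_n(z_n)-1/w,\qquad d_n=\omega_n'(z_n),\qquad d_n^*=-\frac1{1-t_nw^2},\qquad P_n=|d_n-d_n^*|.$$

Then $y_0=P_0=0$ and $|d_n^*|\le1/\sin\kappa$. We claim that, if steps $1,\dots,n$ are regular, then

$$|y_n|+\eta_nP_n+|\gamma_n-w|\lesssim\varepsilon_n.\tag{20}$$

We argue by induction, assuming only that $|y_j|+\eta_jP_j\le\ell_j^{-1/6}$ for $j<n$. For large $\ell$, (20) restores this assumption.

Since $|\omega_{n-1}(z_{n-1})|\le2$ and $|z_n-z_{n-1}|\le\eta_n/2$, every $z$ on the segment $[z_{n-1},z_n]$ satisfies

$$L^{-1}\|(H_{n-1}-z)^{-1}\|_{HS}^2\lesssim\eta_n^{-1}.\tag{21}$$

Thus $|\omega_{n-1}^{(j)}|\lesssim\eta_n^{-j}$ on this segment for $j=1,2,3$. Write $\omega''=\omega''_{n-1}(z_n)$. Taylor's formula gives

$$\omega_{n-1}(z_n)=1/w+y_{n-1}-wd_{n-1}/L+O(\ell_n^{-2}),$$

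$$\omega'_{n-1}(z_n)=d_{n-1}-w\omega''/L+O(\ell_n^{-2}\eta_n^{-1}).$$

Regularity of step $n$ now implies

$$\gamma_n=w+O(|y_{n-1}|+\varepsilon_n),$$

$$Q_n(z_n)=wd_{n-1}+O\big(|y_{n-1}d_{n-1}|+\varepsilon_n/\eta_n\big),$$

$$Q_n'(z_n)=w\omega''-w^2d_{n-1}^2+O\big((|y_{n-1}|+\varepsilon_n)/\eta_n^2\big).$$

Substitute these into the recursion for $\omega_n$. The terms $wd_{n-1}/L$ cancel, and so do the terms $w\omega''/L$. We also have $d_n^*=d_{n-1}^*-w^2(d_{n-1}^*)^2/L+O(L^{-2})$. With $\alpha_n=C(1+P_{n-1})/L$, we obtain

$$|y_n|\le(1+\alpha_n)|y_{n-1}|+\frac{C\varepsilon_n}{\ell_n},\qquad P_n\le(1+\alpha_n)P_{n-1}+\frac{C(|y_{n-1}|+\varepsilon_n)}{\ell_n\eta_n}.$$

The same inequalities hold at all earlier steps. The induction assumption gives

$$\sum_{j\le n}\alpha_j\lesssim1+\sum_j\ell_j^{-7/6}\lesssim1.$$

The discrete Gronwall inequality first yields $|y_n|\lesssim\sum_{j\le n}\ell_j^{-4/3}\lesssim\varepsilon_n$. It then yields $P_n\lesssim\sum_{j\le n}\varepsilon_j/(\ell_j\eta_j)\lesssim\varepsilon_n/\eta_n$. This proves (20).

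*2) Most angles are regular at every step.* Let $\Theta_{n-1}$ be the set of angles at which the first $n-1$ steps are regular. It is determined by $H_{n-1}$, and (21) holds on it.

Fix a smooth function $\psi:\mathbb C\to[0,1]$ that vanishes for $|u|\le1/2$ and equals one for $|u|\ge1$. The measure of the angles whose first irregular step is $n$ is at most

$$X_n=\sum_{j=0}^2\int_{\Theta_{n-1}}\psi\big(\eta_n^jf_n^{(j)}(z_n)/\varepsilon_n\big)\,d\theta.$$

We have $\eta_n^jf_n^{(j)}(z_n)=h_n^TWh_n-L^{-1}\operatorname{tr}W$, where $W=j!\,\eta_n^j(H_{n-1}-z_n)^{-j-1}$. On $\Theta_{n-1}$, (21) gives $\|W\|\le2/\eta_n$ and $\|W\|_{HS}^2\lesssim L/\eta_n$. Applying (6) and Chernoff's bound to the real and imaginary parts gives

$$\mathbb E[X_n\mid H_{n-1}]\le C\exp(-c\,\ell_n^{1/3}).\tag{22}$$

For large $\ell$, these bounds sum to at most $1/(2\ell)$. The steps with $\ell_n>\log^4N$ have total expectation $o(1)$. For each of the remaining steps, of which there are at most $\log^4N$, we shall show that

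$$\operatorname{Var}(X_n\mid H_{n-1})\le(\log N)^C/N.\tag{23}$$

Chebyshev's inequality then gives $\sum_nX_n\le1/\ell$ with high probability, which proves the lemma.

To prove (23), condition on $H_{n-1}$ and consider one of the three terms, say $X(h)$, as a function of $h=h_n$. The first two derivatives of $\psi(\cdot/\varepsilon_n)$ are bounded by some $\Gamma\le(\log N)^C$.

The matrices $W(\theta)$ have a common eigenbasis. Their eigenvalues are bounded in modulus by $2/|\lambda-z_n|$, where $\lambda$ is the corresponding eigenvalue of $H_{n-1}$. By (4) and $\|h\|\lesssim1$, for every coordinate vector $e_i$,

$$\|\nabla X\|\lesssim\Gamma\log N,\qquad\int|W_{ii}|\lesssim\log N,\qquad\int\|We_i\|^2\lesssim N.$$

Resampling the $i$th entry of $h$ changes it by some $s=O(N^{-1/2})$. It changes $h^TWh$ by $2s(Wh)_i+s^2W_{ii}$. By Taylor's formula, the resulting change in $X$ is at most

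$$\frac{C|\partial_iX|}{\sqrt N}+\frac{C\Gamma}N\Big(\log N+\int|(Wh)_i|^2\Big).$$

The Minkowski and Khintchine inequalities give

$$\mathbb E\Big(\int|(Wh)_i|^2\Big)^2\lesssim\Big(\frac1N\int\|We_i\|^2\Big)^2\lesssim1.$$

Summing the expected squared changes over $i$, the Efron–Stein inequality bounds the variance by $C\Gamma^2\log^2N/N$. This is (23). ∎
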